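\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\NEbar}{\overline{\mathrm{NE}}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\varepsilon}

\title{A remark on the adjunction inequality and the\\
Kronheimer-Mrowka classes of algebraic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

In 1993 Brussee showed that each Kronheimer-Mrowka class of an algebraic
surface comes from a splitting of the canonical divisor \cite{Br1}. We give
an elementary proof of his theorem. The main point is that the adjunction
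inequality by itself forces a class to be of type $(1,1)$. We begin by
recalling the setting.

Let $X$ be a closed, oriented, simply connected 4-manifold with $b_+\ge 3$
odd. One says that $X$ is {\em simple} if its Donaldson polynomials satisfy
$q_k(pt^2,-)=4q_{k-1}$. Their generating function on $H_2(X)$, normalised as
in \cite[\S2]{KM1}, is the {\em Donaldson series} $q(X)$. We write $Q$ for the
intersection form, and identify $H_2(X)$ with $H^2(X)$.

\begin{theorem}[Kronheimer, Mrowka \cite{KM1,KM2}]\label{KM}
If $X$ is simple, then
\begin{itemize}
\item[(i)] $q(X)=e^{Q/2}\sum a_ie^{K_i}$, a finite sum with distinct
$K_i\in H^2(X,\Z)$ and nonzero $a_i\in\Q$,
\item[(ii)] each $K_i$ reduces to $w_2(X)$ modulo $2$,
\item[(iii)] the set of the $K_i$ is invariant under change of sign,
\item[(iv)] each $\kappa=K_i$ satisfies the {\em adjunction inequality}:
$$
   2g(\Sigma)-2\ \ge\ \Sigma^2+\kappa\cdot\Sigma
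$$
whenever $\Sigma\subset X$ is a smoothly embedded, closed, connected, oriented
surface with $[\Sigma]\ne0$ and $\Sigma^2\ge0$.
\end{itemize}
\end{theorem}

The $K_i$ are the {\em KM-classes}. An algebraic surface will be smooth and
projective over $\C$, and divisors are taken up to linear equivalence. Let
$\NEbar(X)$ be the closure of the cone in $\NS(X)_\Q$ spanned by the effective
divisors. The theorem to be proved is the following.

\begin{theorem}[Brussee {\cite[th.~1.2]{Br1}}]\label{main}
Let $X$ be a simple, simply connected algebraic surface and $K_i$ a KM-class.
There is exactly one pair of $\Z$-divisors $C_i,D_i\in\NEbar(X)$ with
$$
   K_X=C_i+D_i,\qquad K_i=C_i-D_i .
$$
Moreover $K_i=K_X$ if and only if $2g(H)-2=H^2+K_i\cdot H$ for some smooth
hyperplane section $H$.
\end{theorem}

The difficulty is to show that $K_i$ has type $(1,1)$. In \cite{Br1} this is
deduced from the Hodge type of the Donaldson polynomials. That requires moduli
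spaces of stable bundles, Morgan's comparison of the algebraic and the gauge
theoretic polynomials, generic smoothness of moduli spaces on blow-ups, and
two blow-up formulas. A later route goes through Witten's formula, proved for
projective surfaces in \cite{GNY} using Mochizuki's work, and the solution of
the monopole equations on K\"ahler surfaces \cite{Wit,Br2}.

We use no gauge theory beyond theorem~\ref{KM}, which is needed to state the
result. Say that a closed real 2-form $\Omega$ on a complex surface $(X,I)$ is
{\em taming} if $\Omega(v,Iv)>0$ for all tangent vectors $v\neq0$.

\begin{proposition}\label{tame}
Let $X$ be a compact connected complex surface, and let $\kappa\in H^2(X,\R)$
be any class satisfying the adjunction inequality. Then
$\kappa\cdot[\Omega]\le K_X\cdot[\Omega]$ for every taming form $\Omega$.
\end{proposition}

A K\"ahler form remains taming when we add the real part of a holomorphic
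2-form, however large, and the right hand side of the inequality does not
change. This gives

\begin{corollary}\label{type}
If in addition $X$ is K\"ahler, then $\kappa$ is of type $(1,1)$.
\end{corollary}

Several of the ideas involved are borrowed. For basic classes the inequality
of the proposition is known: it is due to Taubes for Seiberg-Witten classes
\cite{Tau}, and for KM-classes see Sivek \cite{Siv}, who works with Lefschetz
pencils. Perturbing by a holomorphic 2-form is a device of Witten \cite{Wit}.
We do not use the results of these papers.

Instead we test the adjunction inequality on symplectic surfaces dual to
$k[\Omega]$. Their existence is a theorem of Donaldson \cite{Don}, but we prove
from scratch the weak form that we need (lemma~\ref{surface}). The peak
sections and the criterion $|\partial s|>|\dbar s|$ in that proof are
Donaldson's. Affine perturbations, and the map $x\mapsto\tau_x$ below, come
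from Auroux's simplification \cite{Aur}. There is another construction by Ruan
\cite{Rua}, and Shiffman and Zelditch asked for a probabilistic one \cite{SZ}.

What seems to be new is the use of the Lov\'asz local lemma, whose short proof
we also include. We can afford to lose powers of $\log k$, and we do not need
the surfaces to be connected. As a result, the polynomial approximation, the
effective Sard theorem and the successive perturbations of \cite{Don,Aur} are
replaced by one observation: a Lipschitz image of a 4-ball in $\R^6$ has thin
neighbourhoods of small volume.

\section{Proof of theorem \ref{main}, proposition \ref{tame} and
corollary \ref{type}}

We first derive the corollary and the theorem from the proposition. Note that
the classes of taming forms make up an open cone $\mathcal T\subset H^2(X,\R)$,
because a taming form stays taming when we add a small combination of finitely
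many fixed closed forms.

Let $\omega$ be a K\"ahler form, and let $\sigma$ be the holomorphic 2-form
representing the $(2,0)$-part of $\kappa$. Since
$\sigma(v,Iv)=i\sigma(v,v)=0$, the form $\omega+t(\sigma+\bar\sigma)$ is taming
for all $t\in\R$. As $K_X$ has type $(1,1)$, the proposition gives
$$
   \kappa\cdot[\omega]+2t\int_X\sigma\wedge\bar\sigma\ \le\ K_X\cdot[\omega].
$$
Letting $t\to\infty$ we find $\sigma=0$. Since $\kappa$ is real, this proves
corollary~\ref{type}.

Now let $X$ and $K_i$ be as in theorem~\ref{main}. As $X$ is simply connected,
$H^2(X,\Z)$ is torsion free and $\mathrm{Pic}(X)$ embeds in it. So the only
possible choice is
$$
   C_i=\tfrac12(K_X+K_i),\qquad D_i=\tfrac12(K_X-K_i).
$$
These classes are integral by (ii), and of type $(1,1)$ by (iv) and the
corollary. Hence they are divisor classes, by the Lefschetz theorem on
$(1,1)$-classes \cite[p.~163]{GH}. By (iii) and (iv) the proposition applies to
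$\pm K_i$, so $C_i$ and $D_i$ are nonnegative on $\mathcal T$, which contains
all ample classes. A divisor that is nonnegative on all ample classes lies in
$\NEbar(X)$, by Kleiman's duality \cite[1.4.23, 1.4.28]{Laz}. This gives the
decomposition.

Smooth hyperplane sections $H$ exist by Bertini's theorem, and satisfy
$2g(H)-2=H^2+K_X\cdot H$. So the equation in the last statement of the theorem
means $D_i\cdot H=0$. A linear form that is nonnegative on the open set
$\mathcal T$ vanishes at $H\in\mathcal T$ only if it vanishes identically. Thus
the equation is equivalent to $D_i=0$, that is to $K_i=K_X$. This proves
theorem~\ref{main}, granted the proposition.

For the proposition we need two lemmas. The first is the local lemma, with its
usual proof.

\begin{lemma}[Erd\H os, Lov\'asz \cite{EL}]\label{local}
Let $m\ge1$, and let $B_1,\dots,B_n$ be events of probability at most $1/(4m)$.
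Suppose that for each $i$ there is a set $\Gamma_i$ of at most $m$ indices such
that $B_i$ is independent of the family $(B_j)_{j\notin\Gamma_i}$. Then with
positive probability no $B_i$ occurs.
\end{lemma}

\begin{proof}
Let $G_S$ be the event that no $B_j$ with $j\in S$ occurs. We show by induction
on $|S|$ that $\Pr(B_i\cap G_S)\le\Pr(G_S)/(2m)$ for all $i$. Put
$T=S\setminus\Gamma_i$. Then
$$
   \Pr(G_S)\ \ge\ \Pr(G_T)-\sum_{j\in S\setminus T}\Pr(B_j\cap G_T)
   \ \ge\ \tfrac12\Pr(G_T),
$$
since either the sum is empty or the induction hypothesis applies to $T$. Hence
$\Pr(B_i\cap G_S)\le\Pr(B_i)\Pr(G_T)\le\Pr(G_S)/(2m)$. It follows that adding an
index to $S$ multiplies $\Pr(G_S)$ by at least $1-1/(2m)>0$.
\end{proof}

\begin{lemma}[Donaldson \cite{Don}]\label{surface}
Let $(X,\Omega)$ be a closed symplectic 4-manifold with $[\Omega]$ integral. For
all large $k$ the class $k[\Omega]\in H^2(X,\R)$ is represented by a closed
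embedded oriented surface, possibly disconnected, on which $\Omega$ is a
positive area form.
\end{lemma}

\begin{proof}
Choose an almost complex structure $J$ compatible with $\Omega$, and a
Hermitian line bundle $L$ with a unitary connection of curvature
$-2\pi i\,\Omega$. We give $X$ the metric $k\Omega(\cdot,J\cdot)$. For a section
$s$ of $L^k$, let $\partial s$ and $\dbar s$ be the $J$-linear and
$J$-antilinear parts of $\nabla s$. It suffices to find $s$ such that
\begin{equation}\label{goal}
   |\partial s|>|\dbar s|\quad\text{at every zero of }s.
\end{equation}
Indeed, expanding in unitary frames at a point gives
$$
   \mathrm{Re}\,\nabla s\wedge\mathrm{Im}\,\nabla s\wedge k\Omega
   =\tfrac12\bigl(|\partial s|^2-|\dbar s|^2\bigr)(k\Omega)^2 .
$$
So (\ref{goal}) says that $s$ vanishes transversally, and that $\Omega$ is
positive on its naturally oriented zero set. This zero set represents
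$c_1(L^k)=k[\Omega]$.

Put $\eps=k^{-1/2}$ and $R=\log k$. We write $A\lesssim B$ if $A\le cR^cB$ for a
constant $c$ that is independent of $k$, and of all points and coefficients
chosen below. Throughout, $k$ is large.

\medskip\noindent{\em Step 1: a covering.}
Each $p\in X$ is the centre of coordinates $z=(z_1,z_2)\in\C^2$ on a ball
$V_p=\{|z|\le R\}$, in which $k\Omega=\frac i2\sum dz_j\wedge d\bar z_j$ and
\begin{equation}\label{chart}
   \|J-J_0\|_{C^1(V_p)}\lesssim\eps ,
\end{equation}
where $J_0$ is the standard complex structure. To get them, take a chart from a
fixed finite Darboux atlas for $\Omega$, translate $p$ to the origin, and make
$J=J_0$ at $p$ by a linear symplectic map. By compactness these charts can be
taken of a fixed radius, with $J$ bounded in $C^1$ uniformly in $p$. Now multiply
the coordinates by $\sqrt k$.

By (\ref{chart}) our metric is $C^1$-close to the Euclidean one on $V_p$. Hence
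$U_p=\{|z|\le2\}$ contains the metric ball of radius $1$ about $p$, and $V_p$
lies in the metric ball of radius $2R$. Let $\Lambda\subset X$ be a maximal set of
points at mutual distance at least $1$. It is finite, and the $U_p$ with
$p\in\Lambda$ cover $X$. The balls of radius $\frac12$ about the points of
$\Lambda$ are disjoint, and a ball of radius $r\le\sqrt k$ has volume uniformly
comparable to $r^4$. So there is an $N\lesssim1$ such that each $V_p$ meets at
most $N$ of the $V_q$, $q\in\Lambda$.

\medskip\noindent{\em Step 2: a random section.}
On a ball, a unitary connection on a line bundle is determined up to gauge by
its curvature. So we can trivialise $L^k$ unitarily over $V_p$ in such a way
that $\nabla=d+\frac\pi2\sum(z_j\,d\bar z_j-\bar z_j\,dz_j)$. The local section
$e_p=e^{-\pi|z|^2/2}$ then satisfies, for every function $f$,
\begin{equation}\label{frame}
   \nabla(fe_p)=\Bigl(df-\pi f\sum\bar z_j\,dz_j\Bigr)e_p .
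\end{equation}
Identify the affine functions $a_0+a_1z_1+a_2z_2$ with $\C^3$. For
$p\in\Lambda$ choose affine functions $\ell_p$, independently and uniformly in
the unit ball of $\C^3$. Fix a smooth function $\chi$ on $\C^2$, supported in
$|z|<1$ and equal to $1$ for $|z|\le\frac12$. Put
$$
   s_p=\chi(z/R)\,\ell_p(z)\,e_p,\qquad s=\sum_{p\in\Lambda}s_p ,
$$
with $s_p$ extended by zero outside $V_p$. For every choice of the $\ell_p$ we
have
\begin{equation}\label{bounds}
   |s_p|+|\nabla s_p|+|\nabla^2s_p|\lesssim1,\qquad |\dbar s_p|\lesssim\eps .
\end{equation}
The first bound follows by differentiating, as $|z|\le R$ and the Christoffel
symbols are bounded. For the second, (\ref{frame}) shows that the
$J_0$-antilinear part of $\nabla s_p$ comes only from the derivative of the
cut-off. Where that is nonzero, $|e_p|\le e^{-\pi R^2/8}\le\eps$. Passing from
$J_0$ to $J$ changes the antilinear part by $\frac i2\nabla s_p\circ(J-J_0)$,
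which is $\lesssim\eps$ by (\ref{chart}). At most $N$ of the $V_q$ contain any
given point, so the bounds (\ref{bounds}) hold for $s$ and for $s-s_p$ as well.

\medskip\noindent{\em Step 3: the probability of failure in one ball.}
For $p\in\Lambda$ let $B_p$ be the event that (\ref{goal}) fails at some zero of
$s$ in $U_p$. It is a closed condition on the coefficients. We claim that
\begin{equation}\label{prob}
   \Pr(B_p)\lesssim\eps^2=1/k .
\end{equation}
Fix all $\ell_q$ with $q\ne p$. On $U_p$ write $s=(h+\ell_p)e_p$, where the
function $h$ does not depend on $\ell_p$. Since $|e_p|\ge e^{-2\pi}$ on $U_p$,
(\ref{frame}) and (\ref{bounds}) give $\|h\|_{C^2(U_p)}\lesssim1$. For
$x\in U_p$ consider the affine function
$$
   \tau_x(z)=h(x)+\sum_j\frac{\partial h}{\partial z_j}(x)\,(z_j-x_j).
$$
The map $x\mapsto\tau_x$ from $U_p$ to $\C^3$ has Lipschitz constant $\lesssim1$.

Suppose that (\ref{goal}) fails at $x\in U_p$. Then $s(x)=0$ and
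$|\nabla s(x)|\le2|\dbar s(x)|\lesssim\eps$. By (\ref{frame}), $h+\ell_p$
vanishes at $x$ and has derivative $\lesssim\eps$ there. So the affine function
$\tau_x+\ell_p$ vanishes at $x$ and has linear coefficients $\lesssim\eps$. As
$|x|\le2$, it follows that
$$
   \|\tau_x+\ell_p\|\lesssim\eps\quad\text{in }\C^3 .
$$
Cover the 4-ball $U_p$ by $O(\eps^{-4})$ sets of diameter $\eps$. On each of
them $\tau_x$ varies by $\lesssim\eps$. Hence the $\ell_p$ for which $B_p$ occurs
lie in $O(\eps^{-4})$ balls of radius $\lesssim\eps$ in $\C^3=\R^6$. Their total
volume is $\lesssim\eps^{-4}\eps^6=\eps^2$. Integrating over the other $\ell_q$
gives (\ref{prob}).

\medskip\noindent{\em Step 4: all balls at once.}
The event $B_p$ depends only on those $\ell_q$ for which $V_q$ meets $V_p$. Let
$\Gamma_p$ be the set of $p'\in\Lambda$ such that some $V_q$, $q\in\Lambda$, meets
both $V_p$ and $V_{p'}$. Then $|\Gamma_p|\le N^2$, and $B_p$ is independent of
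the family $(B_{p'})_{p'\notin\Gamma_p}$. By (\ref{prob}) we have
$4N^2\Pr(B_p)\le c(\log k)^c/k\le1$ for large $k$. So lemma~\ref{local} applies
with $m=N^2$, and for some choice of the $\ell_p$ no $B_p$ occurs. Since the $U_p$
cover $X$, the corresponding section satisfies (\ref{goal}).
\end{proof}

It remains to prove proposition~\ref{tame}. Put $\delta=K_X-\kappa$. We must
show that $\delta\cdot[\Omega]\ge0$. Rational classes are dense in the open cone
$\mathcal T$, so after scaling we may assume that $[\Omega]$ is integral. Every
form on the segment from $\Omega$ to the fundamental form of a Hermitian metric
is positive on complex lines, hence nondegenerate. Therefore $\Omega$ is
symplectic, induces the complex orientation, and has $c_1(TX,\Omega)=-K_X$.

Let $Z$ be a surface representing $k[\Omega]$ as in lemma~\ref{surface}. Each
component $S$ of $Z$ has positive area, so $[S]\ne0$. The symplectic splitting
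$TX|_S=TS\oplus TS^{\perp}$ gives
\begin{equation}\label{genus}
   2g(S)-2=S^2+K_X\cdot S .
\end{equation}
If $S^2=0$, the adjunction inequality therefore gives $\delta\cdot S\ge0$.

Let $S_1,\dots,S_r$ be the remaining components. They are pairwise orthogonal
with nonzero squares, hence linearly independent, so $r\le b_2(X)$. Also
$\sum S_j^2=Z^2>0$, so $r\ge1$. Join them by $r-1$ thin tubes, compatibly with
the orientations. This gives a connected embedded surface $\Sigma$ of class
$\sum[S_j]$ and genus $\sum g(S_j)$. It has $\Sigma^2>0$, and by (\ref{genus})
$$
   2g(\Sigma)-2=\Sigma^2+K_X\cdot\Sigma+2(r-1).
$$
So the adjunction inequality gives $\delta\cdot\Sigma\ge-2(r-1)$. Adding the
components of square zero, we obtain
$$
   k\,\delta\cdot[\Omega]=\delta\cdot Z\ \ge\ -2b_2(X).
$$
This holds for all large $k$, and hence $\delta\cdot[\Omega]\ge0$. \qed

\end{document}
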